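\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[totalwidth=15.5cm,totalheight=22cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\ru}{r^{\mathrm{u}}}

\begin{document}

\title{Sharp Asymptotics and Exact Bounds for $t$-Satisfiable MaxSat}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A CNF formula is $t$-satisfiable if every $t$ of its clauses have a common satisfying assignment. Let $r_t$ be the largest fraction of the total clause weight that can be satisfied in every such formula. The study of $r_t$ was begun by Lieberherr and Specker (1981). Its value was known for $t\le4$, its limit is $\frac34$ (Trevisan, 1997), and the best estimate for large $t$ was $0\le\frac34-r_t=O(t^{-2})$ (Kr\'al', 2004). We prove that
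\[
r_t=\tfrac34-\bigl(c_t+O(1/t)\bigr)(\sqrt2-1)^t,
\]
where $c_t$ is an explicit constant depending only on the parity of $t$: about $2.006$ for even $t$ and $2.185$ for odd $t$. We determine the ratio exactly for formulas with clauses of size at most $k$, for all $t\ge3$ when $k=2$ and for all $t\ge4k-3$ when $k\ge3$. We also compute $r_5$, and we show that the ratio for unweighted formulas converges at the same exponential rate.

As an application, given a formula of total weight $W$, we find in polynomial time either an assignment satisfying weight at least $\frac34W$ or an unsatisfiable set of $O(\log W)$ clauses.
\end{abstract}

\section{Introduction}

A CNF formula $F$ is a finite set of clauses with positive integer weights. Clauses are nonempty and contain no complementary literals. We write $w(F)$ for the total weight of $F$, and $\sat(F)$ for the largest weight satisfied by one truth assignment. The formula is \emph{$t$-satisfiable} if each of its subformulas with at most $t$ clauses is satisfiable. Let $r_t$ be the infimum of $\sat(F)/w(F)$ over all nonempty $t$-satisfiable formulas. Let $r_{t,k}$ be the same infimum over those whose clauses have at most $k$ literals.

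Clearly $r_1=\frac12$. Lieberherr and Specker \cite{LS1,LS2} showed that $r_2=\frac{\sqrt5-1}2$ and $r_3\ge\frac23$, and Yannakakis \cite{Y} gave short probabilistic proofs. In fact $r_3=\frac23$. Huang and Lieberherr \cite{HL} proved that $r_t\le\frac34$ for all $t$, and Trevisan \cite{T} proved that $r_t\to\frac34$. Kr\'al' \cite{K} computed $r_4\approx0.6992$. He also determined the largest probability $\pi_t$ with which every clause of a $t$-satisfiable formula can be satisfied when the variables are set independently. To our knowledge, the best bounds for $t\ge5$ were the resulting ones,
\begin{equation}\label{eq:old}
\pi_t=\tfrac34-\tfrac14\tan^2\tfrac{\pi}{t+3}\ \le\ r_t\ \le\ \tfrac34 .
\end{equation}
Analogues for other constraint satisfaction problems are studied in \cite{BK,DKP,T}.

Crowston et al.\ \cite{CGJY} and Gutin, Jones, Scheder and Yeo \cite{GJSY} strengthened the inequality $\sat(F)\ge r_tw(F)$ by an additive term for $t\le3$, and they deduced kernels for MaxSat parameterized above it. Both papers close by asking about larger $t$. For $t\ge5$ the ratio in this inequality was itself unknown, and that ratio is our subject.

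Our main result is that
\begin{equation}\label{eq:new}
r_t=\tfrac34-\bigl(c_t+O(1/t)\bigr)(\sqrt2-1)^t ,
\end{equation}
with explicit constants $c_t$ that depend only on the parity of $t$. Thus the true error is exponentially smaller than the error in (\ref{eq:old}). For bounded clause size we obtain exact values. For example, $r_{9,3}\approx0.7492$, while $\pi_9\approx0.7321$. We also show that $r_5\approx0.72096$ is a root of an explicit quartic.

The improvement comes from one coin toss shared by all variables. Say that a variable has level $i$ if its value is forced by a derivation with $i$ clauses. If the variables are set independently and every clause is to be satisfied with probability $\frac34$, then level $i$ needs a bias of order $1/i$. With a shared coin, an average bias of order $(\sqrt2-1)^{2i}$ suffices, together with a fluctuation of order $(\sqrt2-1)^i$. The Cauchy--Schwarz inequality shows that no faster decay is possible. The leading constant is decided by the first three levels, where we solve an extremal problem exactly. Its solution involves the golden ratio.

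Section \ref{sec:pre} reduces the problem to the choice of a random vector. Section \ref{sec:main} states the results and derives the two main theorems from three propositions, which are proved in Sections \ref{sec:asym}--\ref{sec:lower}. Sections \ref{sec:five} and \ref{sec:unw} treat $t=5$ and unweighted formulas. Section \ref{sec:disc} lists what remains open.

\begin{remark}
Weights matter here. Let $\ru_t\ge r_t$ be the ratio for formulas in which the clauses are distinct and all have weight $1$. K\"appeli and Scheder \cite{KS} proved that $\ru_2=\frac23$ and $\frac{21}{31}\le\ru_3\le\frac7{10}$. We show that $\ru_t<\frac34$ for every $t$, and that $\ru_t$ converges at the same exponential rate as $r_t$.
\end{remark}

\section{Preliminaries}\label{sec:pre}

The ideas in this section are not new. The reduction to an extremal problem for polynomials goes back to Lieberherr and Specker \cite{LS1,LS2}. Ranking literals by derivations, and using random formulas without short cycles, follow Trevisan \cite{T} and Kr\'al' \cite{K}. We give proofs because we need a version that loses nothing for any $t$.

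Throughout, $t\ge3$ and $s=\lfloor t/2\rfloor$. For a multiset $S$ of integers, $\Sigma S$ denotes the sum of its entries.

\begin{definition}
Suppose that each variable has a \emph{level} in $\{1,\dots,s+1\}$. The \emph{type} of a clause is a pair $(J,S)$ of multisets. The multiset $S$ lists the levels of the negated variables of level at most $s$ in the clause, and $J$ lists the levels of all its other literals. The \emph{size} of the type is $|J|+|S|$. The type is \emph{admissible} if
\[
|J|\ge2,\qquad\text{or}\qquad J=\{j\}\text{ and }j\le1+\Sigma S,\qquad\text{or}\qquad J=\emptyset\text{ and }\Sigma S\ge t .
\]
\end{definition}

\begin{definition}
A \emph{scheme} is a random vector $f=(f_1,\dots,f_s)\in[0,1]^s$ taking finitely many values. We always put $f_{s+1}=\frac12$ and $p_i=1-f_i$. The \emph{failure probability} of a type $T=(J,S)$ is $\E P_T(f)$, where
\[
P_T(f)=\prod_{j\in J}f_j\prod_{i\in S}p_i .
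\]
\end{definition}

An expectation sign applies to the whole product that follows it.

\begin{lemma}\label{lem:round}
Let $k\le\infty$. Suppose that under some scheme every admissible type of size at most $k$ has failure probability at most $\eta$. Let $F$ have clauses of size at most $k$. Given the scheme, we can find either an unsatisfiable set of at most $t$ clauses of $F$ or an assignment satisfying weight at least $(1-\eta)w(F)$, in time polynomial in $t$ and the input size. In particular, $r_{t,k}\ge1-\eta$, where $r_{t,\infty}=r_t$.
\end{lemma}

\begin{proof}
A \emph{derivation} of a literal $u$ consists of a clause $C\ni u$ together with a derivation of $\bar v$ for each $v\in C\setminus\{u\}$. Its clauses imply $u$. Let $\ell(u)\le\infty$ be the least number of clauses in a derivation of $u$, counted with repetitions. Then
\begin{equation}\label{eq:rank}
\ell(u)=\min_{C\ni u}\Bigl(1+\sum_{v\in C\setminus\{u\}}\ell(\bar v)\Bigr).
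\end{equation}
Starting from $\ell\equiv\infty$, we find all values $\ell(u)\le t$, with their derivations, by $t$ rounds of (\ref{eq:rank}).

If $\ell(x)+\ell(\bar x)\le t$ for some variable $x$, the two derivations give the required unsatisfiable set. Otherwise, switch signs so that $\ell(x)\le\ell(\bar x)$ for all $x$, and give $x$ the level $\min\{\ell(x),s+1\}$.

Every clause now has an admissible type $(J,S)$. If $J=\{j\}$, apply (\ref{eq:rank}) to the corresponding literal $u$ to get $j\le\ell(u)\le1+\Sigma S$. If $J=\emptyset$, apply it to any literal $\bar x$ of the clause to get $t+1\le\ell(x)+\ell(\bar x)\le1+\Sigma S$.

Sample $f$, and then independently make each variable of level $i$ false with probability $f_i$. A clause of type $T$ is falsified with probability $\E P_T(f)\le\eta$. To derandomize, apply the method of conditional expectations \cite{AS} to each value of $f$ and keep the best assignment.
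\end{proof}

The \emph{incidence graph} of a formula joins each clause to its variables.

\begin{lemma}\label{lem:forest}
Let levels be assigned in any way. If all clauses of a formula have admissible types and its incidence graph is a forest, then the formula is $t$-satisfiable.
\end{lemma}

\begin{proof}
Consider a minimal unsatisfiable subformula, with $q$ clauses and $n$ variables. Its incidence graph is a tree, and each variable $x$ occurs with both signs. Deleting $x$ splits the tree into branches, one for each occurrence of $x$. Each of the two values of $x$ makes some branch unsatisfiable, so by minimality there are at most two branches. Thus $x$ occurs exactly once with each sign. Counting edges gives $2n=n+q-1$, so $n=q-1$.

If $x$ has level $i\le s$, give mass $i$ to $\bar x$ and mass $t+1-i$ to $x$. If $x$ has level $s+1$, give both literals mass $(t+1)/2$. In each of the three admissible cases, the literals of a clause have total mass at least $t$. Hence $qt\le(q-1)(t+1)$, that is, $q\ge t+1$.
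\end{proof}

\begin{lemma}\label{lem:random}
Let $\mathcal T$ be a finite set of admissible types of size at most $k<\infty$. If no scheme gives all types in $\mathcal T$ failure probability less than $\eta$, then $r_{t,k}\le1-\eta$.
\end{lemma}

\begin{proof}
The convex hull of the vectors $(P_T(f))_{T\in\mathcal T}$, $f\in[0,1]^s$, misses the open convex set of vectors with all coordinates less than $\eta$. A separating hyperplane gives numbers $a_T\ge0$ with sum $1$ such that
\[
\sum_Ta_TP_T(f)\ge\eta\qquad\text{for all }f\in[0,1]^s .
\]

Fix $\epsilon>0$ and an integer $D\ge(s+1)/\epsilon^2$. Take $n$ variables of each level and put $m=Dn$. Draw $\lfloor a_Tm\rfloor$ clauses of each type $T$, choosing each variable independently and uniformly from its level. Literals of level $s+1$ receive independent uniform signs.

Fix an assignment, and for $i\le s$ let $f_i$ be the fraction of false variables of level $i$. A clause of type $T$ is falsified with probability $P_T(f)$. By Hoeffding's inequality, the assignment falsifies fewer than $(\eta-\epsilon)m-|\mathcal T|$ clauses with probability at most $e^{-2\epsilon^2m}$. There are $2^{(s+1)n}$ assignments, so with probability $1-o(1)$ this happens for none of them.

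The expected number of cycles through exactly $q$ clauses in the incidence multigraph is at most $m^qk^{2q}n^{-q}=O(1)$. Here $q=1$ counts clauses that repeat a variable. So with probability $1-o(1)$ we can destroy all cycles through at most $t$ clauses by deleting $o(n)$ clauses. Then merge equal clauses, adding their weights. By Lemma \ref{lem:forest}, the resulting formula is $t$-satisfiable. Let $n\to\infty$ and then $\epsilon\to0$.
\end{proof}

\section{Main Results}\label{sec:main}

Put $\lambda=1+\sqrt2$ and $\varphi=(\sqrt5-1)/2$. Thus $\lambda^{-1}=\sqrt2-1$, $\varphi+\varphi^2=1$ and $2\varphi\cos\frac\pi5=1$. For $x>0$ define
\[
g(x)=x+\sqrt{2x^2+2},\qquad K(x)=\lim_{n\to\infty}\lambda^{-n}g^{\circ n}(x),
\]
where $g^{\circ n}$ is the $n$th iterate. The limit exists because $1\le g(x)/(\lambda x)\le1+x^{-2}$. Numerically, $K(1)\approx1.2901$, $K(\sqrt3)\approx1.9207$ and $K(\cot\frac\pi{10})\approx3.1895$.

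\begin{theorem}\label{thm:main}
We have $r_t=\frac34-(c_t+O(1/t))(\sqrt2-1)^t$, where
\[
c_t=\begin{cases}
\lambda^4\big/\bigl(K(\cot\frac\pi{10})\,K(1)\bigr)^2\approx2.006&\text{if $t$ is even},\\[3pt]
\lambda^5\big/\bigl(K(\cot\frac\pi{10})\,K(\sqrt3)\bigr)^2\approx2.185&\text{if $t$ is odd}.
\end{cases}
\]
\end{theorem}

The exact values are given by a recursion. For $\frac12\le h\le\frac1{\sqrt2}$ and $0\le\theta\le\frac\pi2$, let
\[
B_h(\theta)=\min\Bigl\{\frac\pi2,\ \theta+\arccos\Bigl(\frac{\cos\theta}h-1\Bigr)\Bigr\}.
\]
Define angles $\alpha_s,\dots,\alpha_1\in[0,\frac\pi2]$, depending on $h$ and $t$, by
\[
\cos\alpha_s=\begin{cases}1/(2h)&\text{if $t$ is even},\\(1-2h^2)/h&\text{if $t$ is odd},\end{cases}
\qquad\alpha_i=B_h(\alpha_{i+1})\quad(1\le i<s).
\]
The function $B_h(\theta)$ is continuous and nondecreasing in both $h$ and $\theta$. So each $\alpha_i$ is continuous and nondecreasing in $h$. It vanishes exactly when $h=\frac12$, and it is at least $\frac\pi4$ when $h=\frac1{\sqrt2}$. Hence each equation in the next theorem has a unique solution $h$, and $h>\frac12$. We also note that if $i<s$ and $\alpha_i<\frac\pi2$, then
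\begin{equation}\label{eq:step}
\cos\alpha_{i+1}=h\bigl(1+\cos(\alpha_i-\alpha_{i+1})\bigr)\qquad\text{and}\qquad\alpha_i\ge2\alpha_{i+1}.
\end{equation}
The inequality follows from $\cos\theta/h-1\le\cos\theta$.

\begin{theorem}\label{thm:exact}
\textup{(a)} If $t\ge3$, then $r_{t,2}=1-h^2$, where $h$ solves $\cos\alpha_1=h$.

\textup{(b)} If $k\ge3$ and $t\ge4k-3$, then $r_{t,k}=1-h^2$, where $h$ solves $\varphi\cos\alpha_2=h$.
\end{theorem}

For instance, (a) gives $r_{3,2}=\frac23$ and $r_{4,2}=(7-\sqrt{17})/4$. The value in (b) does not depend on $k$. Theorems \ref{thm:main} and \ref{thm:exact} rest on three propositions.

\begin{proposition}\label{prop:asym}
Let $h>\frac12$ and $\alpha_2\le\frac\pi4$. Then $2h-1=O(\lambda^{-t})$ as $t\to\infty$. If also $\alpha_2\ge1/t$, then
\[
h^2-\frac14=\bigl(1+O(\lambda^{-t/2})\bigr)\frac{\lambda^{4-2s}}{K(\cot\frac{\alpha_2}2)^2\,K(v)^2},
\]
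where $v=1$ for even $t$ and $v=\sqrt3$ for odd $t$. The implied constants are absolute.
\end{proposition}

\begin{proposition}\label{prop:upper}
\textup{(a)} If $t\ge3$ and $\cos\alpha_1=h$, then $r_{t,2}\le1-h^2$.

\textup{(b)} If $t\ge9$ and $\varphi\cos\alpha_2=h$, then $r_{t,3}\le1-h^2$.
\end{proposition}

\begin{proposition}\label{prop:lower}
\textup{(a)} If $t\ge3$ and $\cos\alpha_1=h$, then $r_{t,2}\ge1-h^2$.

\textup{(b)} If $k\ge3$, $t\ge4k-3$ and $\varphi\cos\alpha_2=h$, then $r_{t,k}\ge1-h^2$.

\textup{(c)} For all large $t$ there is an $h$ with $\alpha_2=\frac\pi5+O(1/t)$ and $r_t\ge1-h^2$.

\noindent Each bound comes from Lemma \ref{lem:round} applied to a scheme with two values.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:exact}]
Theorem \ref{thm:exact} follows from Propositions \ref{prop:upper} and \ref{prop:lower}, since $r_{t,k}\le r_{t,3}$ for $k\ge3$.

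For Theorem \ref{thm:main}, let $h$ be as in Proposition \ref{prop:upper}(b), so that $r_t\le1-h^2$. We have $\alpha_2=\arccos(h/\varphi)\le\frac\pi5$. The first part of Proposition \ref{prop:asym} then gives $\alpha_2=\frac\pi5+O(\lambda^{-t})$. Apply its second part to this $h$ and to the $h$ of Proposition \ref{prop:lower}(c). The function $K$ is locally Lipschitz by (\ref{eq:K}) below, so both bounds on $r_t$ have the stated form.
\end{proof}

The next two theorems are proved in Sections \ref{sec:five} and \ref{sec:unw}.

\begin{theorem}\label{thm:five}
We have $r_5=1-\eta\approx0.72096$, where $\eta$ is the root in $(0,1)$ of
\[
2\eta^4-40\eta^3+34\eta^2-10\eta+1=0 .
\]
\end{theorem}

\begin{theorem}\label{thm:unw}
There are constants $c,C>0$ such that $c\,\lambda^{-t}/t\le\frac34-\ru_t\le C\lambda^{-t}$ for all $t$.
\end{theorem}

\begin{corollary}
Given a CNF formula $F$, we can find in polynomial time either an assignment satisfying weight at least $\frac34w(F)$ or an unsatisfiable set of at most $\log_\lambda w(F)+O(1)$ clauses.
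\end{corollary}

\begin{proof}
Choose $t=\log_\lambda w(F)+O(1)$ so that the $h$ of Proposition \ref{prop:lower}(c) satisfies $(h^2-\frac14)w(F)\le\frac18$. Its scheme can be computed to polynomially many bits by bisection on $h$. Indeed, the recursion has $s$ steps, and each step has derivatives of size $2^{O(t)}$ when $2h-1=\Theta(\lambda^{-t})$. Lemma \ref{lem:round} then gives the unsatisfiable set, or an assignment falsifying weight less than $\frac14w(F)+\frac14$. The falsified weight is an integer, so it is at most $\frac14w(F)$.
\end{proof}

With (\ref{eq:old}) in place of (\ref{eq:new}), the same argument gives a set of $O(\sqrt{w(F)})$ clauses.

\section{Proof of Proposition \ref{prop:asym}}\label{sec:asym}

The function $g$ is increasing and $g(x)/x$ is decreasing. Together with the bound on $g(x)/(\lambda x)$, this gives
\begin{equation}\label{eq:K}
K(g(x))=\lambda K(x),\qquad\Bigl|\log\frac{K(x)}{K(y)}\Bigr|\le\Bigl|\log\frac xy\Bigr|,\qquad K(x)=x\bigl(1+O(x^{-2})\bigr)\ \text{ for }x\ge1 .
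\end{equation}

Write $2h=1+\delta$. For $2\le i\le s$ put
\[
u_i=\cot(\alpha_i/2)>1,\qquad v_i=\sqrt{2/\delta}\big/u_i .
\]
By the half-angle formulas, (\ref{eq:step}) reads $(u_{i+1}^2-1)(u_i^2+1)=(1+\delta)(u_iu_{i+1}+1)^2$. Equivalently,
\begin{equation}\label{eq:u}
(u_{i+1}-u_i)^2=2u_i^2+2+\delta(u_iu_{i+1}+1)^2 .
\end{equation}
In particular,
\begin{equation}\label{eq:grow}
u_{i+1}\ge g(u_i)\ge\lambda u_i .
\end{equation}
Hence $\alpha_s=O(\lambda^{-s})$. For both parities $\cos\alpha_s\le1/(1+\delta)$, so $\delta=O(\lambda^{-t})$. This is the first assertion.

The definition of $\alpha_s$ gives
\[
v_s^2=\frac2\delta\cdot\frac{1-\cos\alpha_s}{1+\cos\alpha_s}=v^2+O(\delta).
\]
So $\delta u_i^2=O(1)$ for all $i$, and (\ref{eq:u}) yields $u_{i+1}=O(u_i)$. Using (\ref{eq:u}) again,
\begin{equation}\label{eq:forward}
u_{i+1}=g(u_i)\bigl(1+O(\delta u_i^2)\bigr).
\end{equation}
Multiplying (\ref{eq:u}) by $2/(\delta u_i^2u_{i+1}^2)$ and rearranging, we get
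\[
(v_i-v_{i+1})^2=2v_{i+1}^2\bigl(1+u_i^{-2}\bigr)+2\bigl(1+(u_iu_{i+1})^{-1}\bigr)^2 .
\]
Therefore
\begin{equation}\label{eq:back}
v_i=g(v_{i+1})\bigl(1+O(u_i^{-2})\bigr).
\end{equation}

Now suppose that $\alpha_2\ge1/t$. For large $t$ we have $u_2\le2t<\delta^{-1/4}<u_s$. Let $j$ be the least index with $u_j\ge\delta^{-1/4}$. Both $u_j$ and $v_j$ are $\Theta(\delta^{-1/4})$. We use (\ref{eq:forward}) for $i<j$ and (\ref{eq:back}) for $i\ge j$. By (\ref{eq:grow}), the errors in each range sum to $O(\sqrt\delta)$. So (\ref{eq:K}) gives
\[
u_j=\bigl(1+O(\sqrt\delta)\bigr)\lambda^{j-2}K(u_2),\qquad v_j=\bigl(1+O(\sqrt\delta)\bigr)\lambda^{s-j}K(v).
\]
Multiply these, and use $u_j^2v_j^2=2/\delta$ and $h^2-\frac14=\frac\delta2(1+O(\delta))$. The proposition follows.\qed

\section{Proof of Proposition \ref{prop:upper}}\label{sec:upper}

In this section and the next, $h>\frac12$ and $\eta=h^2$.

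Let $1\le i_0\le s$, with $i_0<s$ if $t$ is even. Let $\mathcal C_{i_0}$ consist of the types $(\{i,i\},\emptyset)$ and $(\{i+1\},\{i\})$ for $i_0\le i\le s$, together with $(\emptyset,\{s,s\})$ if $t$ is even. These types are admissible and have size $2$. Their failure probabilities are $\E f_i^2$, $\E p_if_{i+1}$ and $\E p_s^2$.

\begin{lemma}\label{lem:chain}
If all types in $\mathcal C_{i_0}$ have failure probability at most $\eta$, then $\E f_{i_0}\ge h\cos\alpha_{i_0}$.
\end{lemma}

\begin{proof}
For $i_0\le i\le s$ we have $\E f_i^2\le h^2$. So we can write $\E f_i=h\cos\theta_i$ with $0\le\theta_i\le\frac\pi2$, and the standard deviation of $f_i$ is at most $h\sin\theta_i$. For $i<s$, the Cauchy--Schwarz inequality gives $\E f_if_{i+1}\le\eta\cos(\theta_i-\theta_{i+1})$. Hence
\[
\eta\ge\E p_if_{i+1}\ge h\cos\theta_{i+1}-\eta\cos(\theta_i-\theta_{i+1}),
\]
which implies $\theta_i\le B_h(\theta_{i+1})$. Since $B_h$ is monotone, it suffices to show that $\theta_s\le\alpha_s$ or $\theta_{s-1}\le\alpha_{s-1}$.

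If $t$ is odd, then $\frac12\E p_s\le\eta$ says that $\theta_s\le\alpha_s$. If $t$ is even and $\E f_s\ge\frac12$, then again $\theta_s\le\alpha_s$.

So let $t$ be even and $\E f_s=\frac12-\beta$ with $\beta>0$. Write $\alpha=\alpha_s$ and $\theta=\theta_{s-1}$. Since $\cos\alpha=1/(2h)$, we have $\alpha_{s-1}=\min\{\frac\pi2,3\alpha\}$. Suppose that $\theta>\alpha_{s-1}$. Then $3\alpha<\theta\le\frac\pi2$, so $\sin\theta\ge\sin3\alpha\ge2\sin\alpha$.

From $\E p_s^2\le\eta$, the variance of $f_s$ is at most $\eta-\frac14-\beta=h^2\sin^2\alpha-\beta$. Its standard deviation is therefore at most $h\sin\alpha-\beta/(2h\sin\alpha)$. Thus
\begin{align*}
\E p_{s-1}f_s&\ge(1-h\cos\theta)\bigl(\tfrac12-\beta\bigr)-h\sin\theta\Bigl(h\sin\alpha-\frac\beta{2h\sin\alpha}\Bigr)\\
&\ge\tfrac12(1-h\cos\theta)-\eta\sin\theta\sin\alpha\\
&=\eta\bigl(1+\cos2\alpha-\cos(\theta-\alpha)\bigr)>\eta,
\end{align*}
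a contradiction.
\end{proof}

The next lemma solves the extremal problem on the first three levels.

\begin{lemma}\label{lem:golden}
Let $t\ge9$ and $\varphi\cos\alpha_2=h$. Suppose that each of
\[
\E f_1,\quad\E p_1f_2,\quad\E f_2^2,\quad\E p_2f_3,\quad\E p_1^2f_3,\quad\E f_3^2
\]
is less than $\eta$. Then $\E f_3<h\cos\alpha_3$.
\end{lemma}

\begin{proof}
Put $\kappa=h\sin(\alpha_2-\alpha_3)/\sin\alpha_3$. By (\ref{eq:step}), $\alpha_3\le\alpha_2/2\le\frac\pi{10}$ and
\[
\kappa^2=\frac{\cos\alpha_3\,(2h-\cos\alpha_3)}{\sin^2\alpha_3}\ge\frac{\cos\alpha_3}{1+\cos\alpha_3}>0.487 .
\]
So $\kappa>0.697$, and $\rho:=2\kappa+\varphi-2$ is positive. Put $V=1+2\kappa/\varphi$. We claim that one of the random variables $G=f_2$ and $G=1-p_1^2$ satisfies
\begin{equation}\label{eq:G}
\E[2\kappa G+G^2]\le V\eta .
\end{equation}

\emph{Case 1: $\E f_1^2\le\varphi^2\eta$.} By Cauchy--Schwarz,
\[
\E f_2=\E p_1f_2+\E f_1f_2\le\eta+\varphi\eta=\eta/\varphi .
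\]
So $G=f_2$ satisfies (\ref{eq:G}).

\emph{Case 2: $\E f_1^2>\varphi^2\eta$.} Take $G=1-p_1^2$. Then $2\kappa G+G^2=f_1R(p_1)$, where $R(p)=(1+p)(2\kappa+1-p^2)$. The function $R$ is concave on $[0,1]$, with $R(\varphi)=V$ and $R'(\varphi)=\rho$. As $p_1-\varphi=\varphi^2-f_1$, the tangent line at $\varphi$ gives
\[
\E[2\kappa G+G^2]\le(V+\rho\varphi^2)\,\E f_1-\rho\,\E f_1^2\le V\eta .
\]
This proves the claim.

Since $\eta/\varphi=h\cos\alpha_2$ and $\kappa+h\cos\alpha_2=h\sin\alpha_2\cot\alpha_3$, inequality (\ref{eq:G}) gives
\[
\E(\kappa+G)^2\le(\kappa+h\cos\alpha_2)^2+h^2\sin^2\alpha_2=h^2\,\frac{\sin^2\alpha_2}{\sin^2\alpha_3}.
\]
For either choice of $G$ we have $\E(1-G)f_3<\eta$. By Cauchy--Schwarz,
\[
(1+\kappa)\,\E f_3=\E(1-G)f_3+\E(\kappa+G)f_3<\eta+\eta\,\frac{\sin\alpha_2}{\sin\alpha_3}.
\]
By (\ref{eq:step}) and the definition of $\kappa$, the right side equals $(1+\kappa)h\cos\alpha_3$.
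\end{proof}

We now prove Proposition \ref{prop:upper}. For (a), suppose that all types in $\mathcal C_1$ have failure probability less than $\eta$. Lemma \ref{lem:chain} shows that the type $(\{1\},\emptyset)$ has failure probability $\E f_1\ge h\cos\alpha_1=\eta$. So Lemma \ref{lem:random} applies.

For (b), the six expectations in Lemma \ref{lem:golden} are failure probabilities of admissible types of size at most $3$. By Lemmas \ref{lem:chain} and \ref{lem:golden}, these types and those of $\mathcal C_3$ cannot all have failure probability less than $\eta$. Again Lemma \ref{lem:random} applies.\qed

\section{Proof of Proposition \ref{prop:lower}}\label{sec:lower}

We make the Cauchy--Schwarz steps of Lemma \ref{lem:chain} tight. Let $i_0\in\{1,2\}$, and let $\psi$ satisfy $\alpha_{i_0}\le\psi\le\arccos h$. Toss a coin with outcomes $L$ and $H$, of probabilities $\cos^2\psi$ and $\sin^2\psi$. For $i_0\le i\le s$ put
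\begin{equation}\label{eq:scheme}
f_i(L)=h\,\frac{\cos(\psi-\alpha_i)}{\cos\psi},\qquad f_i(H)=h\,\frac{\sin(\psi-\alpha_i)}{\sin\psi}.
\end{equation}
Then $0\le f_i(H)\le h\le f_i(L)\le1$. As $i$ grows, $f_i(H)$ increases and $f_i(L)$ decreases.

\begin{lemma}\label{lem:two}
For $i_0\le i\le s$ we have
\[
\E f_i=h\cos\alpha_i\le\tfrac12,\qquad\E f_i^2=\eta,\qquad\E p_i^2\le\eta+1-\cos\alpha_i ,
\]
and $\E p_if_j\le\eta$ whenever $i_0\le j\le i+1$. If $t$ is even, then $\E p_s^2=\eta$.
\end{lemma}

\begin{proof}
The addition formula gives $\E f_i=h\cos\alpha_i$ and $\E f_if_j=\eta\cos(\alpha_i-\alpha_j)$ for $i,j\le s$. Also $h\cos\alpha_i\le h\cos\alpha_s\le\frac12$. The statements on $\E p_i^2$ follow from $\E p_i^2=1+\eta-2h\cos\alpha_i$.

If $j=i+1\le s$, then $\E p_if_j=\eta$ by (\ref{eq:step}). If $j=s+1$, then $i=s$, and $\frac12\E p_s$ equals $\eta$ for odd $t$ and $\frac14$ for even $t$. If $j\le i$, then
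\[
\E p_if_j=h\cos\alpha_j-\eta\cos(\alpha_j-\alpha_i)\le(h-h^2)\cos\alpha_j\le\tfrac14 .\qedhere
\]
\end{proof}

Whenever $\E f_j^2\le\eta$ for all $j\le s+1$, the Cauchy--Schwarz inequality shows that every type with $|J|\ge2$ has failure probability at most $\eta$. This will be the case in all our schemes.

\paragraph{Part (a).} Take $i_0=1$ and $\psi=\alpha_1$. Then $\E f_1=\eta$. The remaining admissible types of size at most $2$ are $(\{j\},\{i\})$ with $j\le i+1$ and, for even $t$, $(\emptyset,\{s,s\})$. Lemma \ref{lem:two} covers these, and Lemma \ref{lem:round} gives (a).

\medskip
For (b) and (c) we take $i_0=2$ and define the first level by
\[
p_1=\sqrt{p_2}.
\]
Then $f_1\le f_2$, so $\E f_1^2\le\eta$. Call a type $(\emptyset,S)$ \emph{exceptional} if at most one entry of $S$ exceeds $2$.

\begin{lemma}\label{lem:all}
Let $t\ge9$. Suppose that
\begin{gather}
\alpha_2\le0.63,\qquad f_2(L)\le0.62,\qquad f_1(L)\cos^2\psi\ge0.24,\label{eq:H1}\\
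\E f_1\le\eta,\qquad\E p_1f_2\le\eta,\qquad(\E p_1^3)(\E f_4)\le\eta .\label{eq:H2}
\end{gather}
Then every admissible type that is not exceptional has failure probability at most $\eta$.
\end{lemma}

\begin{proof}
We first record some estimates. Since $\cos\alpha_2>0.8$, we have $\E p_1^2=\E p_2\le0.6$ and $\E p_2^2\le\eta+0.2$. Inequality (\ref{eq:grow}) gives $\cot(\alpha_3/2)\ge g(\cot0.315)>7.6$, so $1-\cos\alpha_3<0.0341$. Thus
\begin{equation}\label{eq:deep}
\E p_i^2\le\eta+0.0341\quad\text{and}\quad p_i(L)\ge0.38\qquad(3\le i\le s).
\end{equation}
Also $p_i\le p_1$ for all $i\le s$. At $H$ this follows from monotonicity. At $L$ we have $p_i\le\frac12<\sqrt{0.38}\le p_1$ for $i\ge2$.

Types with $|J|\ge2$ were dealt with above. Consider a type $(\{j\},S)$ with $j\le1+\Sigma S$.

\begin{description}
\item[$S=\emptyset$ or $S=\{1\}$:] Use (\ref{eq:H2}) and $f_1\le f_2$.
\item[$S=\{i\}$ with $i\ge2$, or $S=\{1,1\}$:] Use Lemma \ref{lem:two}, together with $p_1^2=p_2$ and $f_1\le f_2$.
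\end{description}
In the other cases $|S|\ge2$ and $\Sigma S\ge3$. Put $\Pi=\prod_{i\in S}p_i$. We have $f_j(H)\le f_j(L)$ and $\Pi(H)\ge\Pi(L)$, so the failure probability is at most $(\E f_j)(\E\Pi)$.
\begin{description}
\item[$\Sigma S=3$:] Here $\Pi=p_1^3$ and $\E f_j\le\E f_4$, so (\ref{eq:H2}) applies.
\item[$\Sigma S\ge4$:] As $\E f_j\le\frac12$, it suffices to show that $\E\Pi\le2\eta$. If all entries of $S$ are at most $2$, then $\E\Pi\le\E p_2^2\le\eta+0.2\le2\eta$. If $S$ has an entry $i\ge3$, then
\[
\E\Pi\le\E p_1p_i\le\sqrt{0.6(\eta+0.0341)}\le\sqrt\eta\le2\eta .
\]
\end{description}

Finally, let $(\emptyset,S)$ be admissible and not exceptional, so that $S$ has two entries $i,j\ge3$. If $|S|=2$, then $t$ is even and $S=\{s,s\}$, and Lemma \ref{lem:two} applies. Otherwise the product over $S$ is at most $p_1p_ip_j\le\frac12p_1(p_i^2+p_j^2)$. By (\ref{eq:H1}) and (\ref{eq:deep}),
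\[
\E p_1p_i^2=\E p_i^2-\E f_1p_i^2\le\eta+0.0341-0.24\cdot0.38^2<\eta,
\]
and the same holds for $j$.
\end{proof}

\paragraph{Part (b).} Take $\psi=\alpha_2$, so that $\cos\psi=h/\varphi$ and $\psi\le\frac\pi5<0.63$. The outcome $L$ has probability $\eta/\varphi^2$, and
\[
(p_1,p_2)=(\varphi,\varphi^2)\ \text{ at }L,\qquad(p_1,p_2)=(1,1)\ \text{ at }H .
\]
Hence $f_2(L)=\varphi$ and $f_1(L)\cos^2\psi=\E f_1=\E p_1f_2=\eta$. Also $\E p_1^3=\E p_1-\E p_1f_2=1-2\eta\le\frac12$. So (\ref{eq:H1}) and (\ref{eq:H2}) hold.

An exceptional type of size at most $k$ has $\Sigma S\le s+2(k-1)$. This is less than $t$ when $t\ge4k-3$, so no such type is admissible. Lemmas \ref{lem:all} and \ref{lem:round} give (b).

\paragraph{Part (c).} The scheme of (b) fails on very long exceptional clauses, because $p_2(H)=1$. We perturb it. Let $A$ be a large constant, to be fixed below, and let $t\to\infty$. Put $\psi=\frac\pi5+\frac At$, and choose $h$ by continuity so that $\alpha_2=\psi-\frac2t$. Proposition \ref{prop:asym} gives $h=\frac12+O(\lambda^{-t})$. By (\ref{eq:scheme}),
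\[
x:=f_2(H)=\frac{1+o(1)}{t\sin\frac\pi5}\le\frac2t,\qquad y:=f_2(L)=\varphi+\frac{A\varphi\tan\frac\pi5+o(1)}t .
\]
The three quantities in (\ref{eq:H1}) tend to $\frac\pi5$, $\varphi$ and $\frac14$. So (\ref{eq:H1}) holds for large $t$.

Since $y^2\cos^2\psi\le\E f_2^2=\eta$, we have
\[
\E f_1\le x+\eta\,\frac{1-\sqrt{1-y}}{y^2},\qquad\E p_1f_2\le x+\eta\,\frac{\sqrt{1-y}}y .
\]
Both fractions, as functions of $y$, equal $1$ at $\varphi$ and have negative derivative there. So we can fix $A$ such that both bounds are at most $\eta$ for large $t$.

Next, $\E p_1^3\to\frac12$. The angle $\alpha_4$ stays bounded away from $0$, because $B_h(B_h(\alpha_4))\to\frac\pi5$, whereas $B$ is continuous and $B_{1/2}(0)=0$. Hence $\limsup\E f_4<\frac12$, and (\ref{eq:H2}) holds for large $t$.

In an admissible exceptional type, the entries equal to $1$ or $2$ sum to at least $t-s\ge t/2$. Its failure probability is therefore at most
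\[
\E p_2^{t/4}\ \longrightarrow\ \sin^2\frac\pi5\cdot\exp\Bigl(-\frac1{4\sin\frac\pi5}\Bigr)<0.23 .
\]
Together with Lemma \ref{lem:all}, this covers every admissible type. Lemma \ref{lem:round} gives (c).\qed

\section{Proof of Theorem \ref{thm:five}}\label{sec:five}

Here $s=2$ and $\eta\approx0.279035$. Put
\[
a=\frac{1-2\eta}{2\eta}\approx0.7919,\qquad b=\frac1{2a}\approx0.6314,\qquad c=\frac{5\eta-5\eta^2-1}{\eta(4\eta-1)}\approx0.1812 .
\]
Let $(p_1,p_2)$ equal $(a,b)$ with probability $2-4\eta$, and $(c,0)$ with probability $4\eta-1$. Substitution gives
\begin{equation}\label{eq:five}
\E f_1=\E p_1f_2=\E p_1p_2^2=\tfrac12\E p_2=\tfrac12\E p_1^2=\eta ,
\end{equation}
where the equation $\frac12\E p_1^2=\eta$ is the quartic of the theorem.

We also have $\E f_2^2<0.24$, $\E p_1^5<0.276$ and $p_2f_2\le\frac14$. Since $a^2<b<a$, both $\E p_1^3p_2$ and $\E p_2^3$ are at most $\E p_1p_2^2$. For every admissible type $T$ with $|J|\le1$, the product $P_T$ is bounded pointwise by one of
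\[
f_1,\quad p_1f_2,\quad p_2f_2,\quad\tfrac12p_2,\quad\tfrac12p_1^2,\quad p_2^3,\quad p_1p_2^2,\quad p_1^3p_2,\quad p_1^5 .
\]
Types with $|J|\ge2$ are handled by Cauchy--Schwarz. So $r_5\ge1-\eta$ by Lemma \ref{lem:round}.

For the converse, put
\[
d=a-c,\quad\beta=d(2a+d),\quad\gamma=2ad^2,\quad\nu=2c\beta+2d^3,\quad q(x)=c+\beta x-\gamma x^2 .
\]
Consider the following positive combination of the five polynomials in (\ref{eq:five}):
\[
\Lambda=(c+\beta)f_1+\beta p_1f_2+\gamma p_1p_2^2+\tfrac\nu2p_2+\tfrac12p_1^2 .
\]
Expanding, and using $2ab=1$, we obtain the identity
\[
2\Lambda=2(c+\beta)-c^2+\bigl(p_1-q(p_2)\bigr)^2+\gamma^2p_2(p_2-b)^2\bigl(2/d-p_2\bigr).
\]
Now $q(0)=c$, $q(b)=a$ and $2/d>1$. So $\Lambda$ attains its minimum over $[0,1]^2$ at both $(a,b)$ and $(c,0)$. Our scheme therefore minimizes $\E\Lambda$, and no scheme makes all five quantities in (\ref{eq:five}) less than $\eta$. They are failure probabilities of admissible types, so Lemma \ref{lem:random} gives $r_5\le1-\eta$.\qed

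\section{Proof of Theorem \ref{thm:unw}}\label{sec:unw}

The upper bound follows from $\ru_t\ge r_t$ and Theorem \ref{thm:main}. As $\ru_t$ is nondecreasing in $t$, it suffices to prove the lower bound for large $t$. Choose $h$ with $\alpha_2=(2t)^{-1/2}$, and put $\eta=h^2$. By Proposition \ref{prop:asym} and (\ref{eq:K}), $\eta-\frac14=\Theta(\lambda^{-t}/t)$. We show that $\ru_t\le1-\eta$.

We need a substitute for heavy unit clauses. A \emph{gadget} on a variable $y$ of level $2$ uses new variables $x_1,\dots,x_t$ of level $1$ and the $2t+1$ clauses
\[
\{x_i\},\quad\{\bar x_i,y\}\quad(1\le i\le t),\qquad\{\bar x_1,\dots,\bar x_t\}.
\]
Every assignment falsifies at least one of them, and at least $t$ of them if $y$ is false. Accordingly, put
\[
Q(f)=\frac{1+(t-1)f_2}{2t+1}.
\]
If all types in $\mathcal C_2$ have failure probability less than $\eta$, then Lemma \ref{lem:chain} gives $\E f_2\ge\frac12-\frac1{8t}$. For large $t$ it follows that
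\[
\E Q(f)\ge\frac14+\frac1{8(2t+1)}>\eta .
\]
As in Lemma \ref{lem:random}, there are nonnegative numbers $a_Q$ and $a_T$ ($T\in\mathcal C_2$) with sum $1$ such that $a_QQ+\sum_Ta_TP_T\ge\eta$ on $[0,1]^s$.

Draw the clauses of the types in $\mathcal C_2$ and remove the short cycles as in that lemma. Then attach $\lfloor a_QD/(2t+1)\rfloor$ gadgets to each variable of level $2$. Whatever values the new variables take, a fraction at least $Q(f)$ of the gadget clauses is falsified. So, for large $D$ and $n$, the formula has at most $m$ clauses and every assignment falsifies at least $(\eta-2\epsilon)m$ of them. The clauses are distinct, because two equal clauses of size $2$ would form a short cycle.

It remains to check $t$-satisfiability. A minimal unsatisfiable subformula containing $\{\bar x_1,\dots,\bar x_t\}$ must contain every $\{x_i\}$, so it has more than $t$ clauses. Any $t$ of the other clauses have admissible types, and their incidence graph is a forest. They are satisfiable by Lemma \ref{lem:forest}.\qed

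\section{Discussion}\label{sec:disc}

Theorem \ref{thm:main} determines $\frac34-r_t$ up to a factor $1+O(1/t)$, but we have not found the exact value of $r_t$ for any $t\ge6$. The only obstacle for $t\ge9$ is the exceptional clauses of Section \ref{sec:lower}, which have more than $t/4$ literals. It would be interesting to know their exact effect.

For unweighted formulas, the two bounds in Theorem \ref{thm:unw} differ by a factor of order $t$. Our construction uses clauses of size $t$. This suggests asking whether the unweighted ratio for clauses of bounded size equals $\frac34$ once $t$ is large.

Finally, Bodirsky and Kr\'al' \cite{BK} expressed the limiting ratio for general constraint languages. One may ask which languages converge to their limit exponentially fast, as CNF formulas do.

\end{document}
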